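\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cQ{\mathcal Q}
\def\cT{\mathcal T}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\PG{{\rm PG}}
\def\F{{\mathbb F}}
\def\Tr{{\rm Tr}}

\begin{document}

\baselineskip=16pt

\title{On complete caps and Suzuki--Tits ovoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Ceria, Cossidente, Marino and Pavese that an elliptic quadric and a Suzuki--Tits ovoid of $\cQ(4,q)$, together with the nucleus, form a complete cap of $\PG(4,q)$ of size $2q^2-q\pm\sqrt{2q}+2$. Completeness is deduced from the intersection numbers that give the size. The same argument shows that every point off the cap is on at least $q-1-\frac32\sqrt{2q}$ secants.

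\medskip\noindent\textbf{Keywords:} Complete cap, ovoid, parabolic quadric.

\noindent\emph{Mathematics Subject Classification (2020):} 51E22, 51E20.
\end{abstract}

\section{Introduction}

A {\em cap} of the projective space $\PG(k-1,q)$ is a pointset that meets no line in more than two points, and a line meeting it in exactly two points is a {\em secant}. A cap is {\em complete} when no point can be adjoined to it, that is, when every point off the cap is on a secant. The points of a cap of size $n>k$ spanning $\PG(k-1,q)$ give the columns of a parity check matrix of an $[n,n-k]_q$ code of minimum distance at least $4$. Completeness then means that this code has covering radius $2$; see the survey \cite{G1}.

Let $q=2^{2r+1}$, $r\ge1$, and let $\cE$ and $\cT$ be an elliptic quadric and a Suzuki--Tits ovoid of the parabolic quadric $\cQ(4,q)$. Bagchi and Sastry \cite{BS} showed that $|\cE\cap\cT|=q\pm\sqrt{2q}+1$. Ceria, Cossidente, Marino and Pavese \cite[Theorem 3.4]{CCMP} proved that $\cE\cup\cT$ becomes a complete cap when the nucleus of $\cQ(4,q)$ is added. They take its size from \cite{BS} and derive completeness from three lemmas. Two of these determine the orbits of the Suzuki group on the points off the quadric and the number of secants of $\cT$ through a point of each orbit. The third, needed for the points on the quadric, intersects a conic with a translation oval in the symplectic space $\cW(3,q)$. The hyperplane sections of $\cT$ have also been described, by means of the Suzuki group, by Kantor \cite[Appendix B]{K}.

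In this note we prove \cite[Theorem 3.4]{CCMP} with one count and one identity in place of those three lemmas. The idea is to look for secants joining $\cT$ to $\cE$. Let $\Pi$ be the hyperplane of $\cE$ and let $R$ be a point in neither $\Pi$ nor the cap. The cone projecting $\cE$ from $R$ cuts the quadric in a second hyperplane section, and this section has too many points of $\cT$ for all of them to be in $\Pi$. The argument is the same for points on and off the quadric, and all it requires of the ovoid $\cT$ is the result of Bagchi and Sastry.

In Section \ref{sec2} we bound the plane sections of $\cT$ by counting in a pencil. We also include a direct proof of the result of Bagchi and Sastry, which may be skipped by a reader who prefers to quote it, as is done in \cite{CCMP}. The theorem is proved in Section \ref{sec3}. The results of \cite{CCMP} on twisted cubics are independent of it and are not discussed here.

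\section{Sections of a Suzuki--Tits ovoid of $\cQ(4,q)$}\label{sec2}

In this section we count the points of a Suzuki--Tits ovoid in hyperplanes and planes. Throughout, $q=2^{2r+1}$ with $r\ge1$, and $\sigma=2^{r+1}=\sqrt{2q}$, so that $x^{\sigma^2}=x^2$ for $x\in\F_q$. The absolute trace of $\F_q$ is written $\Tr$, and $U_i$ is the point of $\PG(4,q)$ given by the $i$-th unit vector.

Let $\cQ=\cQ(4,q)$ be the quadric of the form $F(X)=X_1X_5+X_2X_4+X_3^2$, and put $\beta(X,Y)=F(X+Y)+F(X)+F(Y)$. We use the following standard facts \cite[Chapter 1]{HT}. The quadric has $(q+1)(q^2+1)$ points, each on $q+1$ of its lines, called {\em generators}. The radical of $\beta$ is the {\em nucleus} $U_3\notin\cQ$, and each line through $U_3$ meets $\cQ$ once. The hyperplanes through $U_3$ are the {\em tangent} hyperplanes $t_P:\beta(X,P)=0$, $P\in\cQ$, and $t_P\cap\cQ$ consists of the $q^2+q+1$ points of the generators through $P$. Every other hyperplane is {\em hyperbolic} or {\em elliptic}. In the first case it meets $\cQ$ in the $q^2+2q+1$ points of $q+1$ disjoint generators. In the second it meets $\cQ$ in an elliptic quadric, which has $q^2+1$ points, contains no line, and has $1$ or $q+1$ points in each plane of the hyperplane.

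An {\em ovoid} of $\cQ$ is a subset with exactly one point on each generator; elliptic quadrics are examples. A {\em polarity} $\rho$ of $\cQ$ is an incidence-preserving involution that interchanges points and generators. A {\em Suzuki--Tits ovoid} is the set $\cT=\{P\in\cQ\mid P\in P^\rho\}$ of absolute points of a polarity. It is an ovoid, the group $Sz(q)$ of projectivities preserving $\cQ$ and $\cT$ is $2$--transitive on it, and coordinates can be chosen so that $\cT$ consists of $U_5$ and the points
\[
P_{x,y}=(1,\;x,\;y,\;x^{\sigma+1}+y^\sigma,\;x^{\sigma+2}+xy^\sigma+y^2),\qquad x,y\in\F_q;
\]
see \cite{PW,T}. Since $\cT$ is an ovoid,
\begin{equation}\label{easy}
|H\cap\cT|=
\begin{cases}
1 & \mbox{if $H=t_P$ with $P\in\cT$,}\\
q+1 & \mbox{if $H=t_P$ with $P\notin\cT$, or if $H$ is hyperbolic.}
\end{cases}
\end{equation}

The elliptic case is due to Bagchi and Sastry \cite{BS}. In the proof below, the first step is a known fact, valid for all ovoids \cite{B}, and a similar map on an ovoid appears in \cite[Section 4]{ABHP}. The last step is the usual evaluation of a Gold sum \cite{Gold} by squaring.

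\begin{lemma}[\cite{BS}]\label{elliptic}
An elliptic hyperplane $H$ contains $q+1\pm\sigma$ points of $\cT$, and both values occur.
\end{lemma}
\begin{proof}
For $P\in H\cap\cQ$, let $P^*$ be the point in which the generator $P^\rho$ meets $H$. From $P^*\in P^\rho$ we get $P\in(P^*)^\rho$, so $P^{**}=P$. As $q^2+1$ is odd, $P^*=P$ for some $P$, and this point is in $\cT$. By transitivity we may suppose that it is $U_5$. Then $H$ has equation $X_3=aX_1+bX_2+cX_4$, and on $H$
\[
F=X_1(X_5+a^2X_1)+b^2X_2^2+X_2X_4+c^2X_4^2.
\]
This form is elliptic precisely when $\Tr(bc)=1$. In particular $c\ne0$. With $u=c^\sigma x$ and $v=c^{\sigma+1}y$, the condition $P_{x,y}\in H$ becomes
\[
v^\sigma+v=g(u),\qquad\mbox{where } g(u)=u^{\sigma+1}+bcu+ac^{\sigma+1}.
\]
The additive map $v\mapsto v^\sigma+v$ has kernel $\F_2$, so its image is the kernel of $\Tr$. Hence $|H\cap\cT|=q+1+S$, where $S=\sum_{u\in\F_q}\chi(g(u))$ and $\chi(z)=(-1)^{\Tr(z)}$. Using $\Tr(uw^\sigma)=\Tr(u^\sigma w^2)$, we find
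\[
S^2=\sum_{u,w}\chi\bigl(g(u+w)+g(u)\bigr)=\sum_w\chi(w^{\sigma+1}+bcw)\sum_u\chi\bigl(u^\sigma(w+w^2)\bigr).
\]
Only $w=0$ and $w=1$ contribute, and $\Tr(1)=\Tr(bc)=1$. Therefore $S^2=2q$ and $S=\pm\sigma$. Adding $c^{-\sigma-1}$ to $a$ reverses the sign of $S$.
\end{proof}

\begin{lemma}\label{plane}
A plane $\pi$ of an elliptic hyperplane contains at most $2+\sigma/2$ points of $\cT$.
\end{lemma}
\begin{proof}
We may suppose that $|\pi\cap\cQ|=q+1$, since otherwise $|\pi\cap\cQ|=1$. For any pointset $\cX$, summing over the $q+1$ hyperplanes $H$ through $\pi$ gives
\[
\sum_{H}|H\cap\cX|=|\cX|+q\,|\pi\cap\cX|.
\]
For $\cX=\cQ$ this says that the average of $|H\cap\cQ|$ is $q^2+q+1$. So there are as many elliptic as hyperbolic hyperplanes through $\pi$, and hence at most $q/2$ of each, as $q$ is even. For $\cX=\cT$, by \eqref{easy} and Lemma \ref{elliptic}, we now obtain
\[
q^2+1+q\,|\pi\cap\cT|\le(q+1)^2+\frac q2\,\sigma,
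\]
which is the required bound.
\end{proof}

\section{Complete caps of $\PG(4,q)$}\label{sec3}

In this section we prove \cite[Theorem 3.4]{CCMP}, together with a lower bound on the number of secants through a point. Put
\[
\mu=(q+1-\sigma)-\left(2+\frac\sigma2\right)=q-1-\frac32\sqrt{2q}.
\]
Since $\sigma\ge4$, we have $\mu=\sigma(\sigma-3)/2-1\ge1$.

\begin{theorem}\label{main}
Let $q=2^{2r+1}$, $r\ge1$. For every elliptic quadric $\cE$ and every Suzuki--Tits ovoid $\cT$ of $\cQ(4,q)$, the set $\cB=\cE\cup\cT\cup\{U_3\}$ is a complete cap of $\PG(4,q)$. It has $2q^2-q\pm\sqrt{2q}+2$ points, and both sizes occur. Moreover, each point not in $\cB$ is on at least $\mu$ secants of $\cB$.
\end{theorem}
\begin{proof}
The size of $\cB$ is $2(q^2+1)+1-|\cE\cap\cT|$, which Lemma \ref{elliptic} evaluates. That $\cB$ is a cap is seen as in \cite{CCMP}: a generator has one point on each ovoid, a line through $U_3$ has one point on $\cQ$, and any other line has at most two points on $\cQ$.

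Let $\Pi:L(X)=0$ be the hyperplane of $\cE$, and let $R\notin\cB$. If $R\in\Pi$, the line joining $R$ to a point $X\in\cE$ is a secant of $\cE$ unless $X$ is in the plane $\beta(X,R)=0$ of $\Pi$. This excludes at most $q+1$ points of $\cE$, so $R$ is on at least $(q^2-q)/2\ge\mu$ secants.

Suppose that $R\notin\Pi$, and scale $R$ so that $L(R)=1$. For $X\in\cQ$, the line $RX$ meets $\Pi$ in $Y=X+L(X)R$, and
\begin{equation}\label{identity}
F(Y)=L(X)\,\bigl(\beta(X,R)+F(R)L(X)\bigr).
\end{equation}
The linear form $\beta(X,R)$ is non-zero because $R\ne U_3$. It vanishes at $U_3$, whereas $L$ does not. Hence the two forms are independent, and
\[
H:\ \beta(X,R)+F(R)L(X)=0
\]
is a hyperplane different from $\Pi$. If $H$ is tangent, then $U_3\in H$, so $F(R)=0$ and $H=t_R$, where $R\notin\cT$. Thus, whatever its type, $H$ has at least $q+1-\sigma$ points of $\cT$, by \eqref{easy} and Lemma \ref{elliptic}. By Lemma \ref{plane}, at most $2+\sigma/2$ of them are in the plane $H\cap\Pi$.

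This leaves at least $\mu$ points $X\in(H\cap\cT)\setminus\Pi$. For each of them, \eqref{identity} gives $Y\in\cE$, and $Y\ne X$ since $X\notin\Pi$. So $XY$ is a secant of $\cB$ through $R$. These secants are distinct, because $X$ is the only point of $\cB\setminus\Pi$ on $XY$. As $\mu\ge1$, the cap is complete.
\end{proof}

\begin{remark}
The bound $\mu$ has the correct leading term. Indeed, a secant of $\cB$ through a point of $\cQ\setminus\cB$ must be a generator, so such a point is on at most $q+1$ secants.
\end{remark}

\begin{remark}
The near--MDS codes of \cite[Proposition 2.2]{CCMP} depend on the sharper fact that no five points of $\cE\cap\cT$ are coplanar \cite[Lemma 2.1]{CCMP}. Theorem \ref{main} does not need this, but it can be checked quickly for the whole of $\cT$. By $2$--transitivity, a plane with three points of $\cT$ may be taken to be $\langle U_1,U_5,P_{x,y}\rangle$, with $(x,y)\ne(0,0)$. Its points on $\cT$ other than $U_1$ and $U_5$ are the points $P_{\lambda x,\lambda y}$ such that $\lambda\ne0$ and
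\[
(\lambda x)^{\sigma+1}+(\lambda y)^\sigma=\lambda(x^{\sigma+1}+y^\sigma).
\]
In terms of $w=1+\lambda^{-1}$ this reads $(x^{\sigma+1}+y^\sigma)w^\sigma=y^\sigma w$. The two coefficients are not both zero, and $w\mapsto w^{\sigma-1}$ is a bijection of $\F_q$, with inverse $w\mapsto w^{\sigma+1}$. So there are at most two solutions, and the plane has at most four points of $\cT$.
\end{remark}

\end{document}
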